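\documentclass[leqno,10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\delprod}{K^r_{\Delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\define}[1]{\textbf{\boldmath #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\Large Eliminating Tverberg Points without a Whitney Trick}
\vskip 0.15in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $K$ be a finite simplicial complex of dimension $(r-1)k$, where $k\geq 3$. Mabillard and Wagner proved that the \emph{deleted product criterion} decides whether $K$ can be mapped to $\R^{rk}$ so that no $r$ pairwise disjoint simplices have a common image point. Their proof and its later simplifications reduce $r$-fold intersections, one sheet at a time, to the classical Whitney trick.

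We give a short proof that needs neither the Whitney trick nor an induction on the multiplicity. The top-dimensional simplices are allowed to turn into arbitrary oriented manifolds. Two $r$-fold points of opposite sign can then be cancelled by applying \emph{Hopf's degree theorem} to the equations of the $r$ sheets. At the very end, the \emph{Hurewicz theorem} turns the manifolds back into simplices. The same argument covers the case $k=2$, $r\geq 3$, which is due to Avvakumov, Mabillard, Skopenkov, and Wagner.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $K$ be a finite simplicial complex and $r\geq 2$. An \define{$r$-Tverberg point} of a continuous map $f\colon K\to\R^d$ is a point of $f(\tau_1)\cap\dots\cap f(\tau_r)$, where $\tau_1,\dots,\tau_r$ are pairwise disjoint closed simplices of $K$. If $r\dim K<(r-1)d$, a generic map has no such points. This paper concerns the first case in which they can be unavoidable, namely $r\dim K=(r-1)d$. Writing $m=\dim K$ and $k=d-m$, this means
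\begin{equation}
\label{eq:dim}
m=(r-1)k,\qquad d=rk.
\end{equation}

\subsection{Tverberg Points and Deleted Products}

The \define{deleted product} $\delprod\subseteq K^r$ is the cell complex formed by the products $\tau_1\times\dots\times\tau_r$ of pairwise disjoint simplices. Put $n=d(r-1)$ and
\[
V=\{(y_1,\dots,y_r)\in(\R^d)^r\mid y_1+\dots+y_r=0\}\cong\R^n .
\]
Let $S^{n-1}$ be the unit sphere of $V$, and let $q\colon(\R^d)^r\to V$ be the orthogonal projection; its kernel is the diagonal $\{(y,\dots,y)\}$. The symmetric group $\sym_r$ acts on $\delprod$ and on $V$ by permuting coordinates. Every map $f\colon K\to\R^d$ gives an equivariant map
\begin{equation}
\label{eq:test}
\widetilde f\colon\delprod\to V,\qquad \widetilde f(a_1,\dots,a_r)=q\big(f(a_1),\dots,f(a_r)\big).
\end{equation}
If $f$ has no $r$-Tverberg point, then $\widetilde f$ has no zero, and $\widetilde f/\|\widetilde f\|$ is an equivariant map to $S^{n-1}$. Our purpose is a simple proof of the converse.

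\begin{theorem}[\textbf{Sufficiency of the Deleted Product Criterion}]
\label{thm:main}
Let $r\geq2$, $(r-1)d=rm$, $d-m\geq 2$, and $m\geq3$. A finite $m$-dimensional simplicial complex $K$ admits a map to $\R^d$ without $r$-Tverberg points if and only if there is an $\sym_r$-equivariant map $\delprod\to S^{d(r-1)-1}$.
\end{theorem}

If $d-m\geq3$, then $m\geq 3$ holds automatically by \eqref{eq:dim}, and Theorem~\ref{thm:main} is the main result of Mabillard and Wagner \cite[Theorem~7]{MW}. The case $r=2$ goes back to Van Kampen, Shapiro, and Wu \cite{vK,Sh,Wu}, and the case $d-m=2$ is due to Avvakumov, Mabillard, Skopenkov, and Wagner \cite{AMSW}.

The theorem is the geometric ingredient of the counterexamples to the topological Tverberg conjecture. Frick \cite{Fr} obtained the first ones by combining it with \"Ozaydin's equivariant maps \cite{Oz} and the constraint lemma of Gromov \cite{Gr} and Blagojevi\'c, Frick, and Ziegler \cite{BFZ}. In the form above, it yields counterexamples whenever $r$ is not a prime power and $d\geq 2r+1$; see \cite[\S1.1]{AMSW}.

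\subsection{Replacing Simplices by Manifolds}

\paragraph{Earlier proofs.} The proof in \cite{MW} first uses obstruction theory and finger moves to arrange that the Tverberg points come in pairs of opposite sign. The hard part is to cancel such a pair. This is done by an $r$-fold Whitney trick, proved by induction on $r$: intersections of sheets are made connected by attaching tubes, and the tubes are then cancelled by further ambient surgeries. Melikhov \cite{Me} found a similar construction for $r=3$ independently.

The simplest proof we know of is that of \cite[\S2.1]{AMSW} and \cite[\S3.5]{Sk}, which was recently adapted to faces of unequal dimensions in \cite{BFS}. It places the two points in a disk contained in the intersection of the first $j$ sheets, successively for $j=1,\dots,r-1$. Each inductive step uses a Whitney disk, a regular neighborhood, and a lemma on surgery of intersections, and the argument ends with a Whitney trick for double points.

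\paragraph{The present proof.} We do not try to keep the topology of the simplices. Instead we work with \emph{fillings}, in which every $m$-simplex is replaced by a compact oriented manifold with the same boundary. Two observations then take the place of the $r$-fold Whitney trick.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Near an arc that joins two $r$-fold points and otherwise avoids the image, the sheets are the zero sets of maps $g_1,\dots,g_r$ to $\R^k$. The two points are the zeros of $g=(g_1,\dots,g_r)$, which is a map between spaces of the same dimension $d$. If the signs are opposite, Hopf's theorem removes both zeros, and the zero sets of the new components of $g$ are the new sheets (Proposition~\ref{prop:cancel}). This uses $k\geq2$.
\item The set that an $m$-simplex $\sigma$ has to avoid is at most $k$-dimensional, so its complement is $(m-2)$-connected. By the Hurewicz theorem, if $\partial\sigma$ bounds an oriented manifold in this complement, then it bounds a singular disk there (Proposition~\ref{prop:disks}). This uses $m\geq3$.
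\end{enumerate}
No Whitney disks, unknotting theorems, or handle cancellations are needed, and the intersections of fewer than $r$ sheets never have to be made connected.

\paragraph{Sources of the ideas.} The reduction to pairs of opposite sign (Section~\ref{sec:dpc}) follows \cite[\S4]{MW}. In particular, the spheres in the finger move are those of Mabillard and Wagner; with fillings they need not be piped to anything. The advantage of allowing singular disks was pointed out in \cite{AMSW}, where a null-homotopy in the complement of a single disk is used in Lemma~2.1(b). Fillings are relatives of the homological almost-embeddings of Goaoc et al.\ \cite{GPPTW}, which serve there to strengthen non-embeddability results. Changing a submanifold by changing its equations is the idea of the Pontryagin--Thom construction \cite[\S7]{Mi}. Skopenkov \cite{Sk2} applies that construction to $r$-fold intersections in a different way, in the product of the domains and within an induction on $r$. As far as we know, what is new here is observation~(1) and its combination with~(2).

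\subsection{Limitations and Open Problems}

\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{Isotopies.} The Whitney trick of \cite[Theorem~17]{MW} moves the sheets by ambient isotopies. Theorem~\ref{thm:main} does not require this, and we do not reprove that auxiliary result.
\item \textbf{Low dimensions.} The Hurewicz step is unavailable for $r=k=2$, where the criterion is in fact insufficient \cite{FKT}, \cite[Theorem~1.6]{AMSW}. For $k=1$ the cancellation step breaks down, since the image may separate $\R^d$ and $\R^k\setminus\{0\}$ is disconnected. However, Proposition~\ref{prop:disks} still applies if $r\geq4$. Does an equivariant map guarantee a filling without Tverberg points in that case?
\end{enumerate}

\section{Preliminaries}

From now on, $K$ is a finite $m$-dimensional complex, \eqref{eq:dim} holds, and $m\geq 3$. Thus $n=rm$. We abbreviate ``$r$-Tverberg point'' to ``Tverberg point''.

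\subsection{Tools from Algebraic and Differential Topology}

We use the following textbook results.
\begin{description}
\item[Hopf's theorem] \cite[Ch.~3, \S6]{GP}. A map from the boundary of a closed $d$-ball $B$ to $\R^d\setminus\{0\}$ extends to a map $B\to\R^d\setminus\{0\}$ if its degree is zero. If $g\colon B\to\R^d$ is smooth and its zeros are interior and nondegenerate, then the degree of $g|_{\partial B}$ is the sum of the signs of $\det dg$ at the zeros.
\item[The Hurewicz theorem] \cite[\S4.2]{Ha}. If $m\geq3$, then a map from $S^{m-1}$ to an $(m-2)$-connected space is null-homotopic as soon as it is zero on $H_{m-1}(\,\cdot\,;\Z)$.
\item[Approximation and transversality] \cite[Ch.~6]{Lee}, \cite[Ch.~2, \S3]{GP}. A continuous map from a smooth manifold to a Euclidean space can be approximated, within any positive continuous error function, by a smooth map with $0$ as a regular value. No change is needed on a closed set near which the map already has these properties. Moreover, if a smooth family of maps is transverse to a submanifold, then so is almost every member of the family (\emph{parametric transversality}).
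\end{description}
Smooth maps $N_i\to\R^d$, $1\leq i\leq s$, are called \define{transverse} if their product $N_1\times\dots\times N_s\to(\R^d)^s$ is transverse to the diagonal. The $s$-tuples with a common image then form a manifold of dimension $\sum_i\dim N_i-(s-1)d$, which is empty if this number is negative.

\begin{lemma}
\label{lem:complement}
If a compact set $Y\subset\R^d$ is a finite union of smooth images of manifolds of dimension at most $\ell$, then $\R^d\setminus Y$ is $(d-\ell-2)$-connected.
\end{lemma}

\begin{proof}
Let $u\colon S^j\to\R^d\setminus Y$ with $j\leq d-\ell-2$. After a small homotopy, $u$ is the restriction of a smooth map $u\colon D^{j+1}\to\R^d$. Since $\ell+j+1<d$, the set $\{y-u(z)\mid y\in Y,\ z\in D^{j+1}\}$ has measure zero. For a small vector $v$ outside this set, $u+v$ maps the whole disk into $\R^d\setminus Y$, and its restriction to $S^j$ is homotopic there to the given map.
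\end{proof}

\subsection{Fillings and Intersection Signs}

Fix orientations of $\R^d$, of $V$, and of the simplices of $K$.

\begin{definition}[\textbf{Fillings}]
Let $f\colon K\to\R^d$ be simplexwise linear. A \define{filling} $(M,h)$ of $f$ consists of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A space $M$, obtained from the $(m-1)$-skeleton of $K$ by attaching, for each $m$-simplex $\sigma$, a compact oriented $m$-manifold $M_\sigma$ with oriented boundary $\partial\sigma$. The manifold may be disconnected, and its interior carries a smooth structure.
\item A continuous map $h\colon M\to\R^d$ that equals $f$ on the $(m-1)$-skeleton and is smooth on the interior of each $M_\sigma$.
\end{enumerate}
For $\dim\tau<m$ we put $M_\tau=\tau$. A \define{Tverberg point} of the filling is a point of $h(M_{\tau_1})\cap\dots\cap h(M_{\tau_r})$, where $\tau_1,\dots,\tau_r$ are pairwise disjoint simplices of $K$.
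\end{definition}

For example, $(K,f)$ is a filling. Whenever we reverse the orientation of $\sigma$, we also reverse that of $M_\sigma$.

\begin{definition}[\textbf{Simple Points and Signs}]
A Tverberg point $y$ is \define{simple} if it has exactly $r$ preimages, these lie in the interiors of $M_{\sigma_1},\dots,M_{\sigma_r}$ for pairwise disjoint $m$-simplices $\sigma_i$, and the images $T_1,\dots,T_r\subset\R^d$ of $dh$ at these preimages are $m$-dimensional and satisfy $T_1\cap\dots\cap T_r=0$. In this case
\[
q\colon T_1\times\dots\times T_r\to V
\]
is an isomorphism between oriented vector spaces. The \define{sign} of $y$ with respect to $(\sigma_1,\dots,\sigma_r)$ is $+1$ if this isomorphism preserves orientation and $-1$ otherwise. A filling is \define{simple} if all its Tverberg points are.
\end{definition}

The Tverberg points form a compact set in which the simple ones are isolated. Hence a simple filling has only finitely many of them.

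\begin{lemma}[\textbf{General Position}]
\label{lem:generic}
There is a simplexwise linear map $f\colon K\to\R^d$ such that
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} any $d+1$ or fewer vertices have affinely independent images;
\item\label{G2} the restrictions of $f$ to the interiors of any family of pairwise disjoint simplices are transverse;
\item\label{G3} the filling $(K,f)$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every choice of the images of the vertices satisfies \ref{G1} and, by parametric transversality, \ref{G2}. For such a choice, the images of $r$ pairwise disjoint simplices $\sigma_1,\dots,\sigma_r$ can meet only if all $\sigma_i$ have dimension $m$, and then they meet in a single interior point $y$, with $T_1\cap\dots\cap T_r=0$.

For \ref{G3} it remains to ensure that $f(\sigma_1)\cap\dots\cap f(\sigma_r)\cap f(\tau)=\emptyset$ for each simplex $\tau\notin\{\sigma_1,\dots,\sigma_r\}$. Each of these finitely many conditions is open. To see that it is dense, take $f$ and $y$ as above, choose a vertex $w_i$ of $\sigma_i$ outside $\tau$ for every $i$, and let $t_i>0$ be the corresponding barycentric coordinate of $y$ in $f(\sigma_i)$. For a small vector $v$, moving each $f(w_i)$ by $v/t_i$ moves the intersection point to $y+v$ and leaves $f(\tau)$ fixed. We can choose $v$ with $y+v\notin f(\tau)$.
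\end{proof}

We fix such a map $f$. All fillings below are fillings of $f$.

\section{Eliminating Tverberg Points}

This section contains the two steps that replace the Whitney trick. In Section~\ref{sec:cancel} we cancel Tverberg points of a filling in pairs. In Section~\ref{sec:disks} we pass from a filling without Tverberg points to a map defined on $K$.

\subsection{Cancelling a Pair of Opposite Sign}
\label{sec:cancel}

\begin{proposition}[\textbf{Cancellation}]
\label{prop:cancel}
Let $k\geq2$, let $(M,h)$ be a simple filling, and let $x,y\in h(M_{\sigma_1})\cap\dots\cap h(M_{\sigma_r})$ be Tverberg points of opposite sign with respect to $(\sigma_1,\dots,\sigma_r)$. Then there is a simple filling whose Tverberg points are those of $(M,h)$ other than $x$ and $y$, with the same simplices and signs.
\end{proposition}

\begin{proof}
\emph{Step 1: Equations near $x$ and $y$.} Since $x$ and $y$ are simple and $M$ is compact, every sufficiently small open neighborhood $U$ of $\{x,y\}$ has the following property, for suitable smooth maps $g_1,\dots,g_r\colon U\to\R^k$ with $0$ as a regular value:
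\begin{itemize}
\item[$(*)$] $h^{-1}(U)$ lies in the union of the interiors of $M_{\sigma_1},\dots,M_{\sigma_r}$, and $h$ maps $h^{-1}(U)\cap M_{\sigma_i}$ diffeomorphically onto $N_i:=\{z\in U\mid g_i(z)=0\}$.
\end{itemize}
A regular zero set inherits an orientation from those of $\R^d$ and $\R^k$. Composing $g_i$ with a reflection near $x$ or near $y$ if necessary, we make this orientation of $N_i$ agree with that of $M_{\sigma_i}$. Put
\[
g=(g_1,\dots,g_r)\colon U\to(\R^k)^r=\R^d .
\]
At $x$ and at $y$ we have $\ker dg=T_1\cap\dots\cap T_r=0$. So these are nondegenerate zeros of $g$, and for small $U$ there are no other zeros.

The determinants of $dg_x$ and $dg_y$ have opposite signs. Otherwise $A=(dg_y)^{-1}dg_x$ would preserve the orientation of $\R^d$, and so would carry each oriented plane $T_i$ at $x$ to the oriented plane $T_i$ at $y$. Acting coordinatewise, $A$ commutes with $q$ and has determinant $(\det A)^{r-1}>0$ on $V$. Thus $x$ and $y$ would have the same sign.

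\smallskip
\emph{Step 2: Equations near an arc.} Using $g$ as a chart at $x$ and at $y$, leave each of these points along a short segment whose direction lies in $(\R^k\setminus\{0\})^r$. Since $k\geq2$, the open set $\R^d\setminus h(M)$ is connected by Lemma~\ref{lem:complement}. As $d\geq3$, we can therefore complete the two segments to a smoothly embedded arc $\gamma$ from $x$ to $y$ with $\gamma\cap h(M)=\{x,y\}$.

Restrict $g$ to two small closed balls around $x$ and $y$ that meet $\gamma$ only in its end segments. Again because $k\geq2$, the space $(\R^k\setminus\{0\})^r$ is path-connected, so we can extend $g$ over the rest of $\gamma$ with values in this space. Extend further to $\R^d$ by Tietze's theorem, and smooth the result without changing it near $x$ and $y$. After shrinking $U$, we obtain a smooth map $g\colon\R^d\to(\R^k)^r$ that agrees with the old one on $U$ and such that no $g_i$ vanishes on $\gamma\setminus\{x,y\}$. The set
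\[
W=U\cup\{z\in\R^d\setminus h(M)\mid g_i(z)\neq0\text{ for all }i\}
\]
is an open neighborhood of $\gamma$. In passing from $U$ to $W$ we have added no point of $h(M)$ and no zero of any $g_i$. Hence $(*)$ holds with $W$ in place of $U$, with the same $N_i$, and $x,y$ are the only zeros of $g$ and the only Tverberg points in $W$.

\smallskip
\emph{Step 3: Changing the equations.} Thicken $\gamma$ to a closed $d$-ball $B\subset W$ containing $\gamma$ in its interior. By Step~1, the map $g|_{\partial B}$ has degree zero. By Hopf's theorem we can redefine $g$ inside $B$ so that it has no zeros in $W$. A small perturbation near $B$ then gives a smooth map
\[
g'=(g_1',\dots,g_r')\colon W\to(\R^k)^r\setminus\{0\}
\]
that equals $g$ outside a compact set $C\subset W$ and such that $0$ is a regular value of every $g_i'$.

Each $N_i'=(g_i')^{-1}(0)$ is an oriented $m$-manifold, closed as a subset of $W$, that coincides with $N_i$ outside $C$, orientation included. In $M_{\sigma_i}$, replace the open subset $h^{-1}(W)\cap M_{\sigma_i}\cong N_i$ by $N_i'$, and map $N'_i$ to $\R^d$ by inclusion. This gives a compact oriented manifold with the same boundary, and hence a new filling. Over $\R^d\setminus C$ nothing has changed. Over $W$ the new filling consists only of $N_1',\dots,N_r'$, and
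\[
N_1'\cap\dots\cap N_r'=(g')^{-1}(0)=\emptyset .\qedhere
\]
\end{proof}

\subsection{From Manifolds Back to Simplices}
\label{sec:disks}

\begin{proposition}[\textbf{Restoring the Simplices}]
\label{prop:disks}
Let $m\geq3$. If there is a filling $(M,h)$ without Tverberg points, then there is a map $K\to\R^d$ without Tverberg points.
\end{proposition}

\begin{proof}
Fix an $m$-simplex $\sigma$. We construct a filling without Tverberg points in which $M_\sigma$ is replaced by $\sigma$ and the other manifolds stay the same. Doing this for each $m$-simplex in turn proves the proposition.

First we put $h$ in general position. For each $m$-simplex $\tau$, choose a continuous function $\lambda_\tau\colon M_\tau\to[0,1]$ that vanishes exactly on the boundary and is smooth in the interior, and replace $h|_{M_\tau}$ by $h+\lambda_\tau v_\tau$, where $v_\tau\in\R^d$. These vectors move interior points of the different $m$-manifolds independently and in all directions, while the lower-dimensional simplices already satisfy \ref{G2}. By parametric transversality, for almost all choices of the vectors, the restrictions of $h$ to the interiors of $M_{\tau_2},\dots,M_{\tau_r}$ are transverse whenever $\tau_2,\dots,\tau_r$ are pairwise disjoint. By compactness, small vectors create no Tverberg points.

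Now consider the compact set
\[
Y=\bigcup\; h(M_{\tau_2})\cap\dots\cap h(M_{\tau_r}),
\]
where the union is over all simplices $\tau_2,\dots,\tau_r$, of any dimensions, such that $\sigma,\tau_2,\dots,\tau_r$ are pairwise disjoint. Each $M_\tau$ is the union of the interiors of the $M_\rho$ with $\rho\subseteq\tau$. So by transversality, $Y$ is a finite union of smooth images of manifolds of dimension at most
\[
(r-1)m-(r-2)d=k .
\]
By Lemma~\ref{lem:complement}, $\R^d\setminus Y$ is $(m-2)$-connected.

Since there are no Tverberg points, $h(M_\sigma)\subset\R^d\setminus Y$. The sphere $\partial\sigma$ is null-homologous in $M_\sigma$, so the map $f|_{\partial\sigma}\colon\partial\sigma\to\R^d\setminus Y$ is zero on $H_{m-1}$. By the Hurewicz theorem it extends to a map $\sigma\to\R^d\setminus Y$, which we may take to be smooth in the interior. Use this map in place of $h|_{M_\sigma}$. There is no Tverberg point involving $\sigma$, because the new image avoids $Y$, and all other $r$-tuples of simplices are unaffected.
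\end{proof}

\section{The Deleted Product Criterion}
\label{sec:dpc}

It remains to construct, from an equivariant map, a simple filling whose Tverberg points come in pairs of opposite sign. Section~\ref{sec:cocycle} shows that the signed count of the Tverberg points of $f$ is an equivariant coboundary. Section~\ref{sec:finger} shows that the count can be changed by any such coboundary. Section~\ref{sec:proof} concludes the proof.

\subsection{Intersection Number Cocycles}
\label{sec:cocycle}

The complex $\delprod$ has dimension at most $n$, and $\sym_r$ permutes its cells freely. For $\pi\in\sym_r$, let $\chi(\pi)=\pm1$ be the determinant of $\pi$ on $V$. An integral cellular cochain $\varphi$ on $\delprod$ is \define{equivariant} if $\varphi(e\cdot\pi)=\chi(\pi)\varphi(e)$ for all $\pi$ and all oriented cells $e$, where $e\cdot\pi$ carries the orientation transported from $e$.

The $n$-cells are the products of $r$ pairwise disjoint $m$-simplices. For a simple filling $(M,h)$, define
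\[
\varphi_h(\sigma_1\times\dots\times\sigma_r)=\text{the sum of the signs of the points of }h(M_{\sigma_1})\cap\dots\cap h(M_{\sigma_r}).
\]
The contribution of each Tverberg point to $\varphi_h$ is an equivariant cochain. Indeed, $q$ is equivariant, and permuting the factors changes the product orientations of $T_1\times\dots\times T_r$ and of $\sigma_1\times\dots\times\sigma_r$ by the same sign.

For the filling $(K,f)$, the signs are those of the zeros of the map $\widetilde f$ from \eqref{eq:test}. Thus $\widetilde f$ has no zeros on the $(n-1)$-skeleton, and $\varphi_f(e)$ is the degree of $\widetilde f\colon\partial e\to V\setminus\{0\}$. The next lemma is the easy direction of equivariant obstruction theory \cite[\S II.3]{tD}; we include the proof.

\begin{lemma}
\label{lem:coboundary}
If there is an equivariant map $F\colon\delprod\to S^{n-1}$, then $\varphi_f+\delta\psi=0$ for some equivariant $(n-1)$-cochain $\psi$.
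\end{lemma}

\begin{proof}
Let $I=[0,1]$. There is an equivariant homotopy $H\colon I\times\delprod\to V$ from $\widetilde f$ to $F$ without zeros on the $(n-1)$-skeleton of $I\times\delprod$. It is built one orbit of cells at a time, using that $V\setminus\{0\}$ is $(n-2)$-connected and $V$ is contractible. For a cellular $n$-chain $c$ of $I\times\delprod$, put $D(c)=H_*[\partial c]\in H_{n-1}(V\setminus\{0\})=\Z$. The cochain $\psi(\eta)=D(I\times\eta)$ is equivariant. Since $D$ vanishes on boundaries and $F$ has no zeros, every $n$-cell $e$ of $\delprod$ satisfies
\[
0=D\big(\partial(I\times e)\big)=D(1\times e)-D(0\times e)-D(I\times\partial e)=0-\varphi_f(e)-\psi(\partial e).\qedhere
\]
\end{proof}

\subsection{Finger Moves for Fillings}
\label{sec:finger}

\begin{lemma}[\textbf{Finger Moves}]
\label{lem:finger}
For every equivariant $(n-1)$-cochain $\psi$ there is a simple filling $(M,h)$ with $\varphi_h=\varphi_f+\delta\psi$.
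\end{lemma}

\begin{proof}
Every orbit of $(n-1)$-cells contains a cell $\eta=\mu\times\sigma_2\times\dots\times\sigma_r$ with $\dim\mu=m-1$ and $\dim\sigma_i=m$. Let $\one_\eta$ be the equivariant cochain that is $1$ on $\eta$ and vanishes off its orbit. Then $\psi$ is a finite sum of terms $\pm\one_\eta$. The coboundary $\delta\one_\eta$ equals $1$ on the cells
\begin{equation}
\label{eq:cells}
\sigma\times\sigma_2\times\dots\times\sigma_r
\end{equation}
of $\delprod$ in which $\sigma\supset\mu$ is an $m$-simplex, oriented so that $\mu$ occurs positively in $\partial\sigma$. It vanishes off the orbits of these cells.

For each term $\pm\one_\eta$, choose a point $p$ in the relative interior of $f(\mu)$ and a closed round ball $B$ centered at $p$ that meets $f(\tau)$ only if $\tau\supseteq\mu$. By \ref{G1}, almost every $p$ admits such a ball, so we can take the balls for different terms to be disjoint. They contain no Tverberg point of $f$, since all simplices whose images meet $B$ contain $\mu$. Let $P$ be the $(k+1)$-plane through $p$ orthogonal to $f(\mu)$. For the $m$-simplices $\sigma\supset\mu$, the sets $f(\sigma)\cap P\cap B$ are radii of $P\cap B$, and they are distinct by \ref{G1}.

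Next, choose oriented round $m$-spheres $S_2,\dots,S_r\subset B$ that intersect transversely in a round $k$-sphere $\Sigma\subset P$ centered at $p$. To obtain them, take the great spheres $\{z_i=0\}$, $2\leq i\leq r$, in the unit sphere
\[
S^d\subset\R^{k+1}\times(\R^k)^{r-1}=\{(z_1,z_2,\dots,z_r)\},
\]
project stereographically from a point on none of them, and apply a similarity of $\R^d$. Starting from $(K,f)$, add $S_i$ to $M_{\sigma_i}$ as a new component, mapped by inclusion. Doing this for all terms defines $(M,h)$.

Consider a Tverberg point of $(M,h)$ in one of the balls $B$. At most one of its $r$ simplices contains $\mu$, so the others must be $\sigma_2,\dots,\sigma_r$, and the point lies on $\Sigma$. The sphere $\Sigma$ misses $f(\mu)$ and crosses each of the radii once. Hence $B$ contains exactly one Tverberg point for each cell \eqref{eq:cells}, it contains no others, and these points are simple.

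These points all have the same sign. Indeed, the oriented half-planes bounded by the affine hull of $f(\mu)$ and containing the various $f(\sigma)$ can be rotated into one another about that affine hull. During the rotation the intersection point moves along $\Sigma$ and $T_1\cap\dots\cap T_r$ remains zero, so the sign is constant. Reversing the orientation of $S_2$ if necessary, we make this sign that of the term $\pm\one_\eta$. By equivariance, the points in $B$ then contribute $\pm\delta\one_\eta$ to $\varphi_h$. Outside the balls nothing has changed, so $\varphi_h=\varphi_f+\delta\psi$.
\end{proof}

\subsection{Proof of the Main Theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown after \eqref{eq:test}. Conversely, suppose that there is an equivariant map $\delprod\to S^{n-1}$. By Lemmas~\ref{lem:coboundary} and~\ref{lem:finger}, there is a simple filling $(M,h)$ with $\varphi_h=0$. For each set of $r$ pairwise disjoint $m$-simplices, the finitely many Tverberg points therefore split into pairs of opposite sign. Since $k\geq2$, Proposition~\ref{prop:cancel} removes these pairs one after another, leaving a filling without Tverberg points. Since $m\geq3$, Proposition~\ref{prop:disks} then gives a map $K\to\R^d$ without $r$-Tverberg points.
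\end{proof}

\end{document}
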